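\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fI}{{\mathfrak I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[Asai $L$-functions of Whittaker spaces]
{Whittaker spaces, distinguished representations, and intertwining operators for unitary groups}
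\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Rankin-Selberg Asai $L$-function of every finite length space of Whittaker functions on $GL_n(E)$. It equals a factor computed from the Jacquet modules of the space and the Langlands-Shahidi factors of the discrete series. We deduce that it bounds the poles of the standard intertwining operator of $U(n,n)$, with equality when all constituents of the space are generic. We also characterise the distinguished non-generic representations by a pole.
\end{abstract}

\maketitle

\section{Introduction}

A smooth representation of a $p$-adic group $G$ is distinguished by a subgroup $H$ when it carries a non-zero $H$-invariant linear form. For symmetric subgroups one expects, following Jacquet, that such representations come from a third group by functoriality, and that a pole of an $L$-function detects them.

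We take $G=GL_n(E)$ and $H=GL_n(F)$, with $E/F$ a quadratic extension of non-archimedean local fields of characteristic zero. The third group, proposed by Flicker and Rallis \cite{F2}, is $U(n)$, and the $L$-function is that of Asai. For generic representations the link with $U(n)$ is now a theorem \cite{M2,Mok}. For the others, being a base change is not enough \cite{GMM}.

A non-generic irreducible representation has no Whittaker model, but it is the quotient of one space of Whittaker functions by another, since its standard module embeds in $\Ind_N^G\psi$ \cite{JS1}. We call \emph{Whittaker space} any non-zero subrepresentation $\cW\subset \Ind_N^G\psi$ of finite length. It need not be induced, it need not have a central character, and it may have many Whittaker functionals. The Rankin-Selberg integrals of Flicker \cite{F1} attach to it an $L$-function $L_1(s,As(\cW))$. In Section \ref{section:def} we define a second one, $L_2(s,As(\cW))$, from the Langlands-Shahidi factors of the discrete series and the Jacquet modules of $\cW$.

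\begin{theorem}\label{dist}
Let $\pi=S/S'$ be a non-generic irreducible representation of $GL_n(E)$, where $S$ is its standard module. Then $\pi$ is distinguished by $GL_n(F)$ if and only if $S$ is distinguished and $L_2(s,As(S))/L_2(s,As(S'))$ has a pole at $s=0$.
\end{theorem}

Next, view $G$ as the Levi subgroup of the Siegel parabolic of $U(n,n)$. Let $A(s,\cW)$ be the standard intertwining operator on the representation induced from $\cW\otimes|\det|_E^{s/2}$. For irreducible tempered generic inducing data, Casselman and Shahidi \cite{CS} predicted that such operators become entire after division by the appropriate $L$-functions (see \cite{MW,Luo}). We prove this for all Whittaker spaces, and we find the exact order of the poles when the constituents are generic.

\begin{theorem}\label{int}
For every Whittaker space $\cW$, the operator
\[L_1(s,As(\cW))^{-1}A(s,\cW)\]
is entire. If all irreducible constituents of $\cW$ are generic, then it is non-zero for every $s\in\C$. The last assertion fails for a standard module of $GL_2(E)$.
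\end{theorem}

Both theorems rest on a comparison of $L_1$ with $L_2$. For square integrable representations, the equality of the Rankin-Selberg and Langlands-Shahidi factors is the main theorem of Anandavardhanan and Rajan \cite[Theorem 4]{AR}. Henniart \cite{He} identified the Langlands-Shahidi factor with the factor of the Langlands parameter. Matringe \cite{M1,M2} extended the equality to irreducible generic representations, and Beuzart-Plessis \cite{BP1} compared the $\epsilon$-factors. In these results the answer is read off from a Langlands parameter.

For Whittaker spaces this is no longer possible. In Section \ref{section:ex} we give one, with a unique Whittaker functional, whose $L$-function is not that of any parameter with the same supercuspidal support. By Theorem \ref{int}, the poles of $A(s,\cW)$ do not give the answer in general either. Our main result gives it with no hypothesis on $\cW$.

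\begin{theorem}\label{matching}
Let $\cW$ be any Whittaker space of $GL_n(E)$. Then
\[L_1(s,As(\cW))=L_2(s,As(\cW)).\]
If $\cW$ is irreducible, or a standard module, then $L_2(s,As(\cW))$ is the usual Langlands-Shahidi factor.
\end{theorem}

The irreducible case is an input to the proof. The main step is a converse to it (Theorem \ref{pw}): a kernel whose integrals against Whittaker functions are polynomial multiples of the Langlands-Shahidi factors is a finite sum of Rankin-Selberg kernels.

\section{Asai $L$-functions}

Put $G_m=GL_m(E)$, $H_m=GL_m(F)$, $G=G_n$ and $H=H_n$. Let $N\subset P=P_n$ be the upper unipotent and the mirabolic subgroups of $G$. A subscript $F$ denotes intersection with $H$. The generic character $\psi$ of $N$ comes from a character of $E$ trivial on $F$. Set
\[\nu=|\det|_E,\qquad \deg g=v_E(\det g),\qquad \chi_y(g)=y^{\deg g}.\]
Put $Y=q_E^{-s/2}$ and $R=\C[Y^{\pm1}]$, so that $\chi_Y=\nu^{s/2}$ restricts to $|\det|_F^s$ on $H$. Parabolic induction and Jacquet modules are normalised. We write $V^*$ for the twist of $V$ by $g\mapsto{}^t\bar g^{-1}$, so that $\pi^*\simeq\bar\pi^\vee$ for irreducible $\pi$. We use freely the Bernstein centre, noetherianity and second adjointness \cite{Re}.

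\subsection{Langlands parameters}
\subsubsection{Segments}
For $\rho$ unitary supercuspidal and real $a\le b$ with $b-a\in\Z$, the \emph{segment} $\delta=[a,b]_\rho$ is the irreducible submodule of $\rho\nu^b\times\cdots\times\rho\nu^a$. Its exponent is $e(\delta)=(a+b)/2$. Its non-zero Jacquet modules along maximal parabolics are of the form $[c,b]_\rho\otimes[a,c-1]_\rho$. We call the two factors a \emph{top} and a \emph{bottom} of $\delta$, and allow either to be empty. The non-zero Bernstein-Zelevinsky derivatives of $\delta$ are its tops. We recall the following from \cite{Ze} and the Langlands classification, for segments $\delta_i$ of $G_{n_i}$.
\begin{enumerate}
\item[(Z1)] The product $\delta_1\times\cdots\times\delta_r$ is irreducible if and only if no two segments are linked. The irreducible generic representations are these products. If $\delta$ precedes $\delta'$, then $\delta\times\delta'$ maps onto $(\delta\cup\delta')\times(\delta\cap\delta')$.
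\item[(Z2)] If $e(\delta_1)\ge\cdots\ge e(\delta_r)$, the product is a \emph{standard module}. It has a unique irreducible quotient, which occurs once, determines the segments, and is the unique irreducible submodule of the reversed product. The other constituents come from lists of segments with strictly larger $\sum n_i^2$.
\end{enumerate}

Let $L_2(s,As(\delta))$ be the Langlands-Shahidi factor of a segment, as in \cite{AR}, with $L_2(s,As(\delta\nu^t))=L_2(s+2t,As(\delta))$. The usual factor of a list of segments is
\begin{equation}\label{product}
L_2(s;\delta_1,\ldots,\delta_r)=\prod_iL_2(s,As(\delta_i))\prod_{i<j}L(s,\delta_i\times\bar\delta_j).
\end{equation}
By \cite{He} it is the Asai factor of the Langlands parameter. If $\widetilde\omega$ is a character of $E^*$ extending $\omega_{E/F}$, the Clebsch-Gordan rule gives
\begin{align}
L_2(s,As([a,b]_\rho))&=\prod_{j=0}^{b-a}L_2(s+2b-j,As(\rho\widetilde\omega^j)),\label{asai}\\
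L(s,[a,b]_\rho\times[a',b']_{\rho'})&=\prod_{j=0}^{\min(b-a,b'-a')}L(s+b+b'-j,\rho\times\rho').\label{pair}
\end{align}
The factors of unitary supercuspidal representations have only simple poles, all on ${\rm Re}(s)=0$. The factor $L(s,\rho\times\rho')$ has a pole at $0$ exactly when $\rho'\simeq\rho^\vee$, and $L_2(s,As(\rho))$ has one only if $\rho\simeq\rho^*$. In particular $L(s,\delta\times\delta'^\vee)$ has a pole at $s=1$ exactly when $\delta$ precedes $\delta'$, and the pole is simple.

\subsubsection{Families}
Fix $\delta_1,\ldots,\delta_r$. Let $T=(\C^*)^r$ and $B=\C[T]$. For $\lambda\in T$ put $\delta_i(\lambda)=\delta_i\chi_{\lambda_i}$. The representations
\[I_\lambda=\delta_1(\lambda)\times\cdots\times\delta_r(\lambda)\]
are the fibres of a $B[G]$-module $\cI$, which we call a \emph{family}. Its smooth $B$-dual is denoted by $\cI^\vee$. Grade $B$ by total degree, and let $\widehat B$ be the domain of formal sums of homogeneous elements with degrees bounded below. The Jacquet functional is polynomial in $\lambda$ and nowhere zero \cite{CSh}. It identifies $\cI$ with a module of $B$-valued Whittaker functions. This module is generated by the flat sections $W$, for which $W(g)$ is homogeneous of degree $\deg g$.

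Put $L(\lambda)=L_2(0;\delta_1(\lambda),\ldots,\delta_r(\lambda))$. Then $L^{-1}\in1+B_{>0}$, so $L\in\widehat B$. Let $T^\circ$ be the set of $\lambda$ such that $I_\lambda$ is irreducible and its supercuspidal support has no repetition. Its complement is a finite union of hypersurfaces on which some $\lambda_i/\lambda_j$ is constant. These are stable under scaling, whence:
\begin{equation}\label{meets}
\text{if $\Theta\in1+B_{>0}$, every component of $\{\Theta=0\}$ meets $T^\circ$.}
\end{equation}

\subsection{Rankin-Selberg method}
\subsubsection{Whittaker spaces}
Let $e_n=(0,\ldots,0,1)$. For $W\in\Ind_N^G\psi$ and $\Phi\in\cS(F^n)$ put
\[\Psi(W,\Phi)=\int_{N_F\backslash H}W(h)\Phi(e_nh)Y^{\deg h}\,dh\in\C((Y)).\]
Each coefficient is an integral over a compact set. For a Whittaker space $\cW$, these series span a fractional ideal of $R$ containing $1$; this will also follow from the proof of Theorem \ref{matching}. Its generator $1/p(Y)$, with $p$ a polynomial and $p(0)=1$, is $L_1(s,As(\cW))$. Working over $\C[q_F^{\pm s}]$ gives the same generator.

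\begin{proposition}[Theorem 5.3 of \cite{M2}, with \cite{AR,He}]\label{generic}
If $\pi=\delta_1\times\cdots\times\delta_r$ is irreducible, then $L_1(s,As(\pi))=L_2(s;\delta_1,\ldots,\delta_r)$.
\end{proposition}

\subsubsection{Standard modules}
For a smooth representation $V$ of $G$, consider the smooth homology groups
\[\cH_i(V)=H_i(H,V\otimes\cS(F^n)).\]

\begin{proposition}\label{homology}
If $S$ is a standard module, then $\dim\cH_0(S)=1$ and $\cH_i(S)=0$ for $i>0$.
\end{proposition}

\begin{proof}
We begin with three observations.

(a) For a $P$-module $\tau$ put $h_i(\tau)=H_i(P_F,\tau\nu^{-1/2})$. The two orbits of $H$ on $F^n$ and Shapiro's lemma give a long exact sequence
\[\cdots\to h_i(V|_P)\to\cH_i(V)\to H_i(H,V)\to\cdots.\]
For the functors $\Psi^+$ and $\Phi^+$ of \cite{BZ} we have
\[h_i(\Psi^+\sigma)=H_i(H_{n-1},\sigma),\qquad h_i(\Phi^+\tau)=h_i(\tau).\]
The first is clear. For the second, let $U$ be the unipotent radical of $P$. Taking $U_F$-coinvariants is exact. The non-trivial characters of $U/U_F$ form the single orbit $P_{n-1,F}\backslash H_{n-1}$. So the $U_F$-coinvariants of $(\Phi^+\tau)\nu^{-1/2}$ are the unnormalised compact induction of $\tau$ from $P_{n-1,F}$ to $H_{n-1}$, and Shapiro's lemma applies again. Thus $\cH_*(V)$ is built by long exact sequences from the groups $H_*(H_{n-k},V^{(k)})$, $0\le k\le n$.

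(b) If $\tau$ is an irreducible representation of $G_m$ whose supercuspidal support is not stable under $*$, then $H_*(H_m,\tau)=0$. Indeed, the bi-$H_m$-invariant distributions on $G_m$ are invariant under $g\mapsto\bar g^{-1}$ \cite{F2}. Apply this to the convolution of the Haar measure of $H_m$ with an element $z$ of the Bernstein centre. We find that $z$ and $z^*\colon\pi\mapsto z(\pi^*)$ agree on $C_c^\infty(H_m\backslash G_m)$. Hence $z(\tau)-z(\tau^*)$ annihilates $H_*(H_m,\tau)$ for every $z$.

(c) Let $V^\iota$ be the twist of $V$ by $g\mapsto{}^tg^{-1}$. The Fourier transform of $\cS(F^n)$ gives $\cH_*(V)\simeq\cH_*(V^\iota\nu^{1/2})$. If $V$ is standard, so is $V^\iota\nu^{1/2}$.

Call a factor $\sigma$ of $S$ \emph{isolated} if it is supercuspidal and no $\sigma\nu^t$, with $t$ real, lies in the support of another factor or in the support of $S^*$. We use induction on the number of factors which are not isolated. If there are none, (b) shows that only $k=n$ contributes in (a), and $S^{(n)}=\C$.

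Otherwise, let $a$ and $b$ be the least and greatest exponents in the supports of the non-isolated factors. The operation (c) preserves the number of these factors and replaces $a+b$ by $1-a-b$. So we may assume $a+b>0$. Choose a non-isolated factor $\delta$, of $G_d$ say, with end $\rho\nu^b$. It precedes no other factor, so $S\simeq\delta\times S_1$ with $S_1$ standard. Since $-b<a$, the representation $(\rho\nu^b)^*$ is not in the support of $S$.

Put $\gamma=\ind_{N_d}^{P_d}\psi\subset\delta|_{P_d}$. By \cite[4.13, 4.14]{BZ}, $S|_P$ contains the $P$-module $\gamma\times S_1$, and the derivatives of the quotient are glued from the $\delta^{(i)}\times S_1^{(j)}$ with $i<d$. When non-zero these contain $\rho\nu^b$ in their support, as does $S$. By (a) and (b),
\[\cH_*(S)=h_*(\gamma\times S_1).\]
Take a supercuspidal $\sigma$ of $G_d$ which is isolated in $\sigma\times S_1$; a general unitary unramified twist of any supercuspidal will do. The same argument gives $\cH_*(\sigma\times S_1)=h_*(\gamma\times S_1)$. Finally, $\sigma\times S_1$ is isomorphic to a standard module with fewer non-isolated factors.
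\end{proof}

For $W$ in a family $\cI$, the integral $\Psi(W,\Phi)$, taken with $Y=1$, defines an element of $\widehat B$. This gives a $B$-linear map $\Psi\colon\cH_0(\cI)\to\widehat B$.

\begin{proposition}\label{family}
The $B$-module $\cH_0(\cI)$ is finitely generated, and $\Psi/L$ takes values in $B$. If $I_\lambda$ is standard, then $\Psi/L$ is non-zero at $\lambda$. In particular, the factor $L_1$ of a standard module is given by \eqref{product}.
\end{proposition}

\begin{proof}
The pair $(G_m,H_m)$ is symmetric and has finite multiplicities. So each Bernstein component of $C_c^\infty(H_m\backslash G_m)$ is finitely generated \cite{AAG}. The derivatives $\cI^{(k)}$ are glued from finitely many families of products of tops. Hence each $H_0(H_{n-k},\cI^{(k)})$ is finite over $B$, and so is $\cH_0(\cI)$ by (a).

The term $k=n$ is represented by pairs with $W|_P$ compactly supported modulo $N$ and $\Phi$ supported near $e_n$. The map $\Psi$ sends it onto $B$. For $k<n$, the central element $\varpi_F$ of $H_{n-k}$ acts trivially on homology, and acts on each piece of $\cI^{(k)}$ by a monomial of positive degree. Therefore $\Theta\Psi$ takes values in $B$ for some $\Theta\in1+B_{>0}$.

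Let $W$ be flat and $\lambda\in T^\circ$. By Proposition \ref{generic}, the series $(\Psi(W,\Phi)/L)(\lambda Y)$ is a Laurent polynomial in $Y$. Its degree is at most that of $\Theta\Psi(W,\Phi)L^{-1}\in B$. Since $T^\circ$ is dense, $\Psi(W,\Phi)/L\in B$.

The image of $\Psi/L$ is thus an ideal containing $L^{-1}$, and it has no zero on $T^\circ$ by Proposition \ref{generic}. If $I_\lambda$ is standard, this ideal is principal near $\lambda$, by Proposition \ref{homology} and Nakayama's lemma. If it vanished at $\lambda$, it would vanish on a component of $\{L^{-1}=0\}$. This contradicts \eqref{meets}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{homology} adapts Chan's argument \cite{Ch} for $(GL_{n+1},GL_n)$. For irreducible $S$, the assertion on $\cH_0$ is the Asai case of the twisted Gan-Gross-Prasad problem, discussed in the introduction of \cite{GGP}. The computation (a) in degree zero goes back to Flicker and Kable \cite{Ka}. The $L$-factors of standard modules are treated in \cite{M1} by the deformation method of Cogdell and Piatetski-Shapiro \cite{CPS}, and we claim no novelty for the last assertion of Proposition \ref{family}.
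\end{remark}

\subsection{Langlands-Shahidi method}
\subsubsection{Intertwining operators}
Write $\rtimes$ for parabolic induction to unitary groups. We have the standard operators
\[A(V)\colon V\rtimes1\to V^*\rtimes1,\qquad A(\delta,\delta')\colon\delta\times\delta'\to\delta'\times\delta.\]
They are rational functions of the unramified twists of the inducing data, and $A(s,V)=A(V\nu^{s/2})$. For segments put
\[A^\natural(\delta)=\frac{A(\delta)}{L_2(0,As(\delta))},\qquad A^\natural(\delta,\delta')=\frac{A(\delta,\delta')}{L(0,\delta\times\delta'^\vee)}.\]
We use the following results of Shahidi \cite{Sh1,Sh2}. The identities hold up to invertible regular functions of the twists.
\begin{enumerate}
\item[(S1)] The Jacquet functional of the target, composed with $A^\natural(\delta)$ (resp. $A^\natural(\delta,\delta')$), is the Jacquet functional of the source multiplied by $L_2(1,As(\delta^\vee))^{-1}$ (resp. $L(1,\delta'\times\delta^\vee)^{-1}$). This persists under parabolic induction.
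\item[(S2)] $A^\natural(\delta^*)A^\natural(\delta)=L_2(1,As(\delta))^{-1}L_2(1,As(\delta^\vee))^{-1}$.
\item[(S3)] $A^\natural(\delta)$ is regular at unitary $\delta$.
\end{enumerate}
The operator $A(\delta\times V)$ is the composite
\begin{equation}\label{factor}
\delta\times V\rtimes1\to\delta\times V^*\rtimes1\to V^*\times\delta\rtimes1\to V^*\times\delta^*\rtimes1.
\end{equation}
Hence $A^\natural(I_\lambda):=A(I_\lambda)/L(\lambda)$ is a product of operators induced from the $A^\natural(\delta_i(\lambda))$ and the $A^\natural(\delta_i(\lambda),\delta_j(\lambda)^*)$. The next statement is of the kind proved in \cite{MW,CS,Luo}; we include a short proof.

\begin{proposition}\label{entire}
The operators $A^\natural(\delta,\delta')$ and $A^\natural(\delta)$ are everywhere regular. Hence so is $A^\natural(I_\lambda)$.
\end{proposition}

\begin{proof}
By Frobenius reciprocity, a standard operator corresponds to the projection of a Jacquet module onto the open term $X_0$ of its Bruhat filtration \cite[IV.1]{Wa}. Let $\theta_i$ be the character by which the Bernstein centre of the Levi subgroup acts on the term $X_i$. For any elements $z_i$ of this centre making the denominators non-zero, the projection is
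\[\prod_{i\ne0}\frac{z_i-\theta_i(z_i)}{\theta_0(z_i)-\theta_i(z_i)}.\]
At a given point, only the terms with the same supercuspidal support as $X_0$ can cause a pole. Each causes at most a simple pole, as one sees by taking $z_i$ in the centre of the Levi subgroup.

For $A(\delta,\delta')$ there is at most one such term. It exists when a non-empty top of $\delta$ is a bottom of $\delta'$, and then $L(s,\delta\times\delta'^\vee)$ has a pole at $0$ by \eqref{pair}.

For $A(\delta)$ the terms are products of a top $\delta_+$ with $\delta_-^*$, where $\delta_-$ is the complementary bottom. The open term has $\delta_+$ empty. So a pole is simple, and it requires a non-empty top with $\delta_+\simeq\delta_+^*$. Embed $\delta$ in $\delta_+\times\delta_-$ and apply \eqref{factor}. The support of $\delta_-$ has negative exponents, and the supports of $\delta_+$ and $\delta_-^*$ are disjoint. Hence $A(\delta_-)$ and $A(\delta_+,\delta_-^*)$ are regular, and the pole comes from $A(\delta_+)$. By (S3), $L_2(s,As(\delta_+))$ has a pole at $0$. By \eqref{asai}, so has $L_2(s,As(\delta))$.
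\end{proof}

\subsubsection{Representations of finite length}\label{section:def}
Let $\Omega$ be a connected component of the variety of supercuspidal representations $\rho=\rho_1\otimes\cdots\otimes\rho_m$ of a standard Levi subgroup $M$ of $G$. Its coordinate ring $C_\Omega$ is a component of the Bernstein centre of $M$. It acts on $r_\Omega(V)$, the $\Omega$-component of the Jacquet module of $V$ along the upper parabolic.

Let $\beta$ be a partition of the set $\{1,\ldots,m\}$. Define $\Omega_\beta\subset\Omega$ by the equations
\[\rho_j\simeq\rho_i\nu^{-1}\quad\text{whenever $i<j$ are consecutive in a part of $\beta$.}\]
At a point of $\Omega_\beta$ each part determines a segment. The value at $s=0$ of the product \eqref{product} for these segments is a rational function $L_\beta$ on $\Omega_\beta$. For the partition into singletons we get a rational function $L_\Omega$ on $\Omega$. Its polar set contains no non-empty $\Omega_\beta$, because $L_\Omega(\rho\chi_y)\to1$ as $y\to0$. Put
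\[\fI_\Omega=\{c\in L_\Omega C_\Omega\mid (c|_{\Omega_\beta})/L_\beta\text{ is regular on $\Omega_\beta$ for every }\beta\}.\]
This fractional ideal contains $1$. For $c\in\fI_\Omega$, let $c_Y\in C_\Omega((Y))$ be the expansion of $\rho\mapsto c(\rho\chi_Y)$.

Let $V\neq0$ have finite length. The annihilator ${\mathfrak a}_\Omega$ of $r_\Omega(V)$ has finite codimension in $C_\Omega$, and equals $C_\Omega$ for almost all $\Omega$. Consider the series
\begin{equation}\label{def}
\mu(c_Y),\qquad c\in\fI_\Omega,\quad\mu\in\Hom_\C(C_\Omega/{\mathfrak a}_\Omega,\C),
\end{equation}
for all $\Omega$. They are rational functions with a common denominator, so they span a fractional ideal of $R$ containing $1$. We define $L_2(s,As(V))$ to be its normalised generator. Equivalently, it is the common denominator of the operators by which the elements of the $\fI_\Omega$ act on the Jacquet modules of $V\nu^{s/2}$.

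For example, let $n=2$ and $\rho=\nu^{x_1}\otimes\nu^{x_2}$. Near $(-1/2,1/2)$, the ideal $\fI_\Omega$ is generated by $1/(x_1+x_2)$. Near $(1/2,-1/2)$, it is generated by $1$ and $(x_1-x_2-1)/(x_1+x_2)$. So $L_2$ has a simple pole at $s=0$ for $\nu^{1/2}\times\nu^{-1/2}$, and no pole there for its Steinberg submodule.

\section{Proof of Theorem \ref{matching}}

\subsection{Unfolding}
Let $\Gamma=\ind_N^G\psi^{-1}$. For $f\in\Ind_N^G\psi^{-1}$, let $f_k$ be the restriction of $f$ to $\{\deg g=k\}$. Let $\widehat\Gamma$ be the space of smooth $f$ such that every $f_k$ lies in $\Gamma$ and $f_k=0$ for $k\ll0$. For $f\in\widehat\Gamma$ and $W\in\Ind_N^G\psi$ put
\[\langle f,W\rangle_Y=\sum_kY^k\int_{N\backslash G}f_kW\in\C((Y)).\]
For $W$ in a family, the same sum with $Y=1$ defines a $G$-invariant pairing $\langle f,W\rangle\in\widehat B$. We recall from \cite[Lemma 3.2]{JS2}:
\begin{enumerate}
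\item[(JS)] An element of $\Gamma$ which is orthogonal to the Whittaker model of every irreducible generic representation is zero.
\end{enumerate}

Realise $\ind_H^G\cS(F^n)$ as the space of locally constant functions on $F^n\times G$ which satisfy $\varphi(xh,g)=\varphi(x,hg)$ and have compact support modulo $H$. Put
\[\cU\varphi(g)=\int_{N_F\backslash N}\varphi(e_n,ug)\psi(u)\,du.\]
The integrand has compact support, since $N_F\backslash N$ and $P_F\backslash P$ are closed in $H\backslash G$. On the support of $\cU\varphi$ the row $e_ng$ is bounded. As for any smooth Whittaker function, so are the simple roots of the diagonal part of $g$ in the Iwasawa decomposition. Hence $\cU\varphi\in\widehat\Gamma$. Let $\cM$ be the image of $\cU$.

Every $\varphi$ is a finite sum of functions $\int_H\Phi(xh)\phi(h^{-1}g)\,dh$ with $\phi\in C_c^\infty(G)$. For such a function,
\begin{equation}\label{unfold}
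\langle\cU\varphi,W\rangle_Y=\int_G\phi(g)\chi_Y(g)\Psi(gW,\Phi)\,dg.
\end{equation}
So the Rankin-Selberg integrals of $\cW$ span the same $R$-module as $\langle\cM,\cW\rangle_Y$. Define
\[\cP=\{f\in\widehat\Gamma\mid\langle f,\cI\rangle\subset LB\text{ for every family }\cI\}.\]
By Proposition \ref{family}, $\cM\subset\cP$.

\begin{theorem}\label{pw}
We have $\cM=\cP$.
\end{theorem}

\subsection{Proof of Theorem \ref{pw}}
Fix a Bernstein component of $G$, with centre $Z$. We let $Z$ act on $\widehat\Gamma$ and on dual families by transposition, and we replace $\cM$ and $\cP$ by the corresponding summands. Up to order and unramified twists, the component contains finitely many lists of segments. Enumerate these \emph{classes} so that $\sum n_i^2$ is non-increasing.

Fix a class. Let $\cM'\subset\cP'$ consist of the elements of $\cM\subset\cP$ which are orthogonal to the families of all earlier classes. We show that each element of $\cP'$ pairs with the families of the given class in the same way as some element of $\cM'$. By successive subtraction and (JS), this proves the theorem.

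Represent the class by $\delta_1,\ldots,\delta_r$, with $\delta_i=\delta_j$ whenever they differ by an unramified twist. Let $\Sigma$ be the finite group acting on $T$ which is generated by the permutations of equal $\delta_i$, and by the substitutions $\lambda_i\mapsto\zeta\lambda_i$ with $\delta_i\chi_\zeta\simeq\delta_i$. Its orbits correspond to the multisets $\{\delta_i(\lambda)\}$. The stabiliser $\Sigma_\lambda$ is the product of the symmetric groups on isomorphic $\delta_i(\lambda)$. It permutes suitable coordinates at $\lambda$.

Each ordering $o$ of $\{1,\ldots,r\}$ gives a family $\cI_o$, with fibres $I_{o,\lambda}$. Let $\K$ be the fraction field of $B$. By (S1), all the $\cI_o$ span the same $\K$-space ${\mathcal V}$ of $\K$-valued Whittaker functions. The group $\Sigma$ acts on ${\mathcal V}$ through the values. Put
\[c_o=\prod_{i\text{ before }j}L(1,\delta_i(\lambda)\times\delta_j(\lambda)^\vee)^{-1}\in B.\]
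This element is squarefree, and $\Sigma$ permutes the lattices $c_o^{-1}\cI_o$. Let $\cL$ be the module of smooth $\K$-linear forms $\xi$ on ${\mathcal V}$ such that $\xi(\cI_o)\subset c_oB$ for all $o$. Put $\cD=\cL^\Sigma$.

For $f\in\cP$, the form $L^{-1}\langle f,\cdot\rangle$ extends to a $\K$-linear form $\xi_f$ on ${\mathcal V}$. It is $\Sigma$-invariant, since $\Sigma$ preserves $L$ and the grading.

\begin{claim}
If $f\in\cP'$, then $\xi_f\in\cD$.
\end{claim}

\begin{proof}[Proof of Claim]
At a general point $\lambda$ of a component of $\{c_o=0\}$, exactly two segments are linked, and the earlier one precedes the later one. By (Z1), $I_{o,\lambda}$ maps onto the product in which they are replaced by their union and intersection. The two representations then have the same Whittaker functions, and the second belongs to an earlier class. So, for flat $W\in\cI_o$, all homogeneous terms of $\langle f,W\rangle$ vanish on $\{c_o=0\}$. Hence the polynomial $\xi_f(W)$ vanishes there too.
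\end{proof}

For $\lambda\in T$, choose an ordering $o$ such that $I_{o,\lambda}$ is standard. Let $\bar o$ be the reverse ordering, and let $\pi_\lambda$ be the Langlands quotient.

\begin{claim}
Near $\lambda$ we have $\cL=c_{\bar o}\cI_{\bar o}^\vee$. Moreover $\cL=\cD\otimes_{B^\Sigma}B$.
\end{claim}

\begin{proof}[Proof of Claim]
Any ordering can be changed into $\bar o$ by steps $o'\to o''$ which replace adjacent entries $i,j$ with $e(\delta_i(\lambda))\ge e(\delta_j(\lambda))$ by $j,i$. By (S1) and Proposition \ref{entire},
\[\cI_{o'}\subset L(1,\delta_j\times\delta_i^\vee)\,\cI_{o''},\]
where the factor is viewed as a function on $T$. Since $L(1,\delta_i\times\delta_j^\vee)$ is a unit at $\lambda$, we get $c_{o'}^{-1}\cI_{o'}\subset c_{o''}^{-1}\cI_{o''}$ near $\lambda$. So $c_{\bar o}^{-1}\cI_{\bar o}$ contains all the other lattices near $\lambda$. This proves the first assertion.

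The factors of $c_{\bar o}$ with $e(\delta_i(\lambda))=e(\delta_j(\lambda))$ are units at $\lambda$, and the product of the others is $\Sigma_\lambda$-invariant. Hence $\Sigma_\lambda$ preserves the localisation of $\cI_{\bar o}$ at $\lambda$. It acts on $I_{\bar o,\lambda}$ by $G$-endomorphisms, which are scalars by (Z2). These scalars are $1$, because the non-zero form $W\mapsto W(1)(\lambda)$ is preserved. Thus $\Sigma_\lambda$ acts trivially on the fibre of $\cL$ at $\lambda$.

For a compact open subgroup $K$, the $B$-module $\cL^K$ is finite and locally free. Lift a basis of its fibre at $\lambda$ to elements which vanish at the other points of $\Sigma\lambda$, and average over $\Sigma$. This gives an invariant basis of $\cL^K$ near the orbit $\Sigma\lambda$. The second assertion follows.
\end{proof}

\begin{claim}
Let $\tau$ be irreducible. Then $\dim\Hom_G(\cD,\tau^\vee)\le1$, and this space is zero unless $\tau\simeq\pi_\lambda$ for some $\lambda$.
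\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $\tau$ is in our component. Let ${\mathfrak m}\subset Z$ be its annihilator. Since $B$ is finite over $Z$, the module $\cD/{\mathfrak m}\cD$ is a finite direct sum of modules $\cD'$, each supported on one orbit $\Sigma\lambda$. Let $B'$ be the local factor of $B/{\mathfrak m}B$ at $\lambda$. As $\Sigma_\lambda$ is a reflection group, $B'$ is free of rank $|\Sigma_\lambda|$ over the corresponding factor of $B^\Sigma/{\mathfrak m}B^\Sigma$. By Claim 2,
\[(\cD')^{\oplus|\Sigma_\lambda|}\simeq\cI_{\bar o}^\vee\otimes_BB'.\]
Write $\cI_{\bar o}=\Ind_Q^G\Delta$, where $\Delta$ is the $B$-family of tensor products of segments on the Levi subgroup $M$ of $Q$. Put $\Delta'=\Delta\otimes_B\Hom_\C(B',\C)$. Then
\[|\Sigma_\lambda|\dim\Hom_G(\cD',\tau^\vee)=\dim\Hom_G(\tau,\Ind_Q^G\Delta')=\dim\Hom_M(r_Q\tau,\Delta').\]
The representation $\Ind_Q^G\Delta'$ is filtered by copies of $I_{\bar o,\lambda}$. So these spaces vanish unless $\tau\simeq\pi_\lambda$, and this happens for at most one orbit.

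All constituents of $\Delta'$ are isomorphic to the fibre $\Delta_\lambda$. The uniformiser in the centre of the block of $\delta_i$ acts by a multiple of $\lambda_i^{n_i}$, and these functions are local coordinates at $\lambda$. Since $\Hom_\C(B',\C)$ has a one-dimensional socle, the socle of $\Delta'$ is irreducible. So the last dimension above is at most the multiplicity of $\Delta_\lambda$ in $r_Q(I_{\bar o,\lambda})$.

This multiplicity is $|\Sigma_\lambda|$. Indeed, in the geometric lemma the first block receives a product of tops of the segments. The first segment of $\bar o$ has the least exponent, and a proper top has larger exponent than its segment. By the central character, the non-empty tops which occur are therefore whole segments of least exponent. Their product is irreducible, so it must consist of a single copy of the first segment. Now use induction on $r$.
\end{proof}

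Put $\cE=\{\xi_f\mid f\in\cM'\}\subset\cD$. By Claim 1 it suffices to prove $\cE=\cD$. Suppose not. The representation $\cD$ is finitely generated, being a submodule of a dual family. So $\cD/\cE$ has an irreducible quotient, which is some $\pi_\lambda^\vee$ by Claim 3.

Consider the evaluation map $\cL\to I_{o,\lambda}^\vee$, where $I_{o,\lambda}$ is standard. It factors through the fibre $I_{\bar o,\lambda}^\vee$ of $\cL$. By (Z2), its image lies in the socle $\pi_\lambda^\vee$. By Claim 3, its restriction to $\cD$ is a multiple of our quotient map, and so it kills $\cE$.

Thus the map $\cM\to I_{o,\lambda}^\vee$, $f\mapsto\xi_f(\lambda)$, kills $\cM'$. This map is non-zero by Proposition \ref{family}. Hence $\pi_\lambda^\vee$ is a subquotient of $\cM/\cM'$, which embeds in a finite sum of dual families of earlier classes. By the Artin-Rees lemma, applied over $Z$ to the vectors fixed by a small open subgroup, an irreducible subquotient of a dual family occurs in one of its fibres. So $\pi_\lambda$ is a constituent of a product of segments of an earlier class. This contradicts (Z2), and Theorem \ref{pw} is proved. \qed

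\subsection{Passage to Jacquet modules}
It remains to show that $\langle\cP,\cW\rangle_Y$ spans the same $R$-module as the series \eqref{def}. We continue to work in one Bernstein component. The rings $Z$ and $C_\Omega$ are graded by the action of the twists $\chi_y$. An element of $Z$ of degree $d$ raises the degree on $\Gamma$ by $d$.

The functions $L_\Omega^{-1}$ come from one element $z\in1+Z_{>0}$, which is invertible on $\widehat\Gamma$. We have
\[z\cP\subset\Gamma.\]
Indeed, let $f\in\cP$ be fixed by $K$. Then $zf$ pairs into $B$ with the finitely many families induced from supercuspidal representations. The $K$-fixed vectors of these families are generated by finitely many flat sections. So $(zf)_k$ is orthogonal to these families for $k\gg0$. Every irreducible generic representation in the component is a quotient of one of their fibres, and (JS) applies.

Let $\Omega$ belong to the Levi subgroup $M$ of the upper parabolic $Q$. Let $\Gamma_\Omega$ be the summand of $\Gamma_M=\ind_{N\cap M}^M\psi^{-1}$ which pairs with $\Omega$. It is a finitely generated projective generator of its supercuspidal component, with endomorphism ring $C_\Omega$. Moreover $r_{\bar Q}(\Gamma)\simeq\Gamma_M$ (see \cite[Theorems 2.2, 4.2, 4.3]{BH}). Put $\Pi_\Omega=\Ind_Q^G\Gamma_\Omega$. By second adjointness, the $\Pi_\Omega$ form a set of projective generators, and $\Hom_G(\Pi_\Omega,\Gamma)$ is free of rank one over $C_\Omega$. Let $\kappa$ be a generator. The module is graded and $C_\Omega$ is a graded domain, so $\kappa$ is homogeneous.

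For a smooth representation $V$, Frobenius reciprocity gives
\[J(V):=(\Pi_\Omega\otimes V)_G=r_\Omega(V)_{N\cap M,\psi}.\]
Since supercuspidal representations are generic, $J(V)$ and $r_\Omega(V)$ have the same annihilator in $C_\Omega$. If $V$ is a Whittaker space or a family, define a linear form on $J(V)$, with values in $\C$ or $B$, by
\[\ell(x\otimes W)=\int_{N\backslash G}\kappa(x)W.\]
For a Whittaker space $\cW$, the map $\Gamma\to\cW^\vee$ is surjective, and the dual of $J(\cW)$ is $\Hom_G(\Pi_\Omega,\cW^\vee)$. By projectivity,
\begin{equation}\label{cyclic}
\text{$\ell$ generates the dual of $J(\cW)$ over $C_\Omega$.}
\end{equation}

\begin{claim}
Let $b\in C_\Omega$ and $c=bL_\Omega$. Then $z^{-1}\kappa(b\Pi_\Omega)\subset\cP$ if and only if $c\in\fI_\Omega$.
\end{claim}

\begin{proof}[Proof of Claim]
The inclusion means that, for every family $\cI$, the functions $\ell(bv)/(zL)$ with $v\in J(\cI)$ are regular on $T$. Their poles lie in $\{z=0\}$. By \eqref{meets}, regularity can be tested on $T^\circ$.

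By the geometric lemma, $J(\cI)$ is filtered by free $B$-modules of rank one. They are indexed by those shuffles $j\colon T\to\Omega$ of the supports of the segments which keep each segment in decreasing order, and $C_\Omega$ acts on them through $j$. At a point of $T^\circ$ the maps $j$ take distinct values. So the filtration splits over $T^\circ$. By \eqref{cyclic}, applied to the irreducible $I_\lambda$, the form $\ell$ is nowhere zero on each summand.

Our condition therefore says that all the functions $(c\circ j)/L$ are regular on $T^\circ$. By \eqref{meets} again, this is the same as being regular on $T$. Each $j$ is a finite \'etale covering of some $\Omega_\beta$, with $L=L_\beta\circ j$. Every non-empty $\Omega_\beta$ arises in this way from some family. So the condition is that $c\in\fI_\Omega$.
\end{proof}

The module $z\cP\subset\Gamma$ is the sum of the images of the maps into it from the $\Pi_\Omega$, and each such map has the form $\kappa\circ b$. By Claim 4, $\cP$ is spanned by the elements $z^{-1}\kappa(bx)$ with $c=bL_\Omega\in\fI_\Omega$ and $x\in\Pi_\Omega$ homogeneous. If $\kappa(x)$ has degree $k$, then expanding $z^{-1}b$ into homogeneous terms gives
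\[\langle z^{-1}\kappa(bx),W\rangle_Y=Y^k\,\ell\big(c_Y\cdot(x\otimes W)\big).\]
Since $\fI_\Omega$ is a $C_\Omega$-module, \eqref{cyclic} shows that these series span the same $R$-module as all the matrix entries of the $c_Y$ on $J(\cW)$. The matrix entries of the faithful $C_\Omega/{\mathfrak a}_\Omega$-module $J(\cW)$ span the dual of $C_\Omega/{\mathfrak a}_\Omega$. So this $R$-module is the span of \eqref{def}.

Together with \eqref{unfold} and Theorem \ref{pw}, this gives $L_1(s,As(\cW))=L_2(s,As(\cW))$. The last assertion of Theorem \ref{matching} now follows from Proposition \ref{family}. \qed

\begin{remark}
The map $\cU$ is the unfolding of Sakellaridis and Venkatesh \cite[Section 9.5]{SV}; see also \cite{BP2}. Defining a Schwartz space by divisibility by $L$-factors, as we did for $\cP$, is an idea of L. Lafforgue \cite{La}, developed for reductive monoids in \cite{HY}. The filtration by classes is modelled on the decomposition of the asymptotic Hecke algebra \cite{BK}, and the conditions defining $\fI_\Omega$ resemble the wheel conditions of Feigin and Odesskii. A different Paley-Wiener theorem, for the relative characters of $H\backslash G$, is due to Coutens \cite{Co}.
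\end{remark}

\begin{remark}
The argument uses Proposition \ref{generic}, so it does not give a new proof of the square integrable case. We have not treated archimedean fields or fields of positive characteristic.
\end{remark}

\section{Applications}

\subsection{Analytic characterisation of distinguished representations}

\begin{proof}[Proof of Theorem \ref{dist}]
Write $V_R$ for $V\otimes R$ twisted by $\chi_Y$. By Propositions \ref{homology} and \ref{family}, $\cH_0(S_R)$ is a finite $R$-module whose fibres all have dimension one. So it is free of rank one, and $\Psi$ maps it isomorphically onto $L_1(s,As(S))R$. Right exactness and Theorem \ref{matching} give
\begin{equation}\label{quotient}
\cH_0(\pi_R)\simeq L_2(s,As(S))R\big/L_2(s,As(S'))R.
\end{equation}
Hence the ratio in the theorem has a pole at $s=0$ if and only if $\cH_0(\pi)\ne0$.

If $\pi$ is distinguished, then so is $S$. Assume now that $S$ carries a non-zero invariant form $l$. By Proposition \ref{homology}, the form $v\otimes\Phi\mapsto l(v)\Phi(0)$ spans the dual of $\cH_0(S)$. In particular $l$ is unique up to a scalar. So $\cH_0(\pi)\ne0$ if and only if $l$ factors through $\pi$, that is, if and only if $\pi$ is distinguished.
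\end{proof}

\subsection{Intertwining operators for $U(n,n)$}
We treat irreducible representations first.

\begin{proposition}\label{nonzero}
If $\pi=\delta_1\times\cdots\times\delta_r$ is irreducible, then $A^\natural(\pi)\ne0$.
\end{proposition}

\begin{proof}
Each $A^\natural(\delta,\delta')$ is non-zero. If $e(\delta)\le e(\delta')$ this follows from (S1). Otherwise the operator is a non-zero multiple of the Langlands operator. Further, if $\delta$ is irreducible, a composite
\[\delta\times V_1\times V_2\to V_1\times\delta\times V_2\to V_1\times V_2\times\delta\]
of maps induced from non-zero maps $\delta\times V_i\to V_i\times\delta$ is non-zero \cite[Corollary 2.2]{LM}. Hence, for any product $V$ of segments, the normalised operator $\delta\times V^*\to V^*\times\delta$ is non-zero.

We argue by induction on $r$, starting from $r=0$. We may write $\pi=\delta\times V$, with $\delta$ any one of the segments. Normalise the three maps of \eqref{factor}. By induction, the image of the first is $\delta\rtimes\sigma$ with $0\ne\sigma\subset V^*\rtimes1$.

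\emph{Suppose that some $A^\natural(\delta)$ is invertible.} Since $V^*$ is irreducible, evaluation at $1$ maps $\sigma$ onto $V^*$. So restriction to $G$ maps $\delta\rtimes\sigma$ onto $\delta\times V^*$. The second map of \eqref{factor} is therefore non-zero on $\delta\rtimes\sigma$, and the third is invertible.

From now on we assume that no $A^\natural(\delta_i)$ is invertible. By (S2) and \eqref{asai}, each segment $[a,b]_\rho$ of $\pi$ satisfies
\[\rho\simeq\rho^*,\qquad 2b\in\Z,\qquad a\le1/2,\qquad b\ge-1/2.\]

\emph{Suppose that some $\delta=[a,b]_\rho$ has $a+b>0$.} Let $\delta'=[a',b']_{\rho'}$ be another segment of $\pi$. If $L(s,\delta\times\bar\delta')$ had a pole at $0$, then \eqref{pair} would give $\rho'\simeq\rho$, $b-b'\in\Z$ and
\[a'\le-b<a,\qquad b'\le-a<b.\]
As $b'\ge-1/2\ge a-1$, the two segments would be linked, which is impossible. The factor $L_2(s,As(\delta))$ is also regular at $0$. So the composite of the last two maps of \eqref{factor} is a non-zero multiple of the unnormalised standard operator, which is regular here.

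Let $Q$ be the maximal parabolic from which $\delta\rtimes\sigma$ is induced, and let $\bar U_Q$ be the opposite unipotent radical. The operator just mentioned is an integral over a subgroup of $\bar U_Q$. Choose $0\ne v\in\delta$ and $\eta\in\sigma$ with $\eta(1)\ne0$. Take the section of $\delta\rtimes\sigma$ supported in $Q\bar U_Q$ whose restriction to $\bar U_Q$ is $v\otimes\eta$ on a compact open subgroup and zero elsewhere. Its integral is a positive multiple of $v\otimes\eta(1)$, so $A^\natural(\pi)\neq0$.

\emph{Finally, suppose that $e(\delta_i)\le0$ for all $i$.} Then the scalars of (S1) attached to all the factors of $A^\natural(\pi)$ are non-zero. So the Jacquet functional does not vanish on the image of $A^\natural(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Let ${\bf P}=G{\bf U}$ be the Siegel parabolic of ${\bf G}=U(n,n)$, with $g\in G$ embedded as ${\rm diag}(g,{}^t\bar g^{-1})$. The polynomial sections of $\cW\nu^{s/2}\rtimes1$ are spanned over $R$ by the functions
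\[x\mapsto\int_G\phi(g^{-1}x)\,\delta_{\bf P}^{1/2}(g)\chi_Y(g)\,gW\,dg,\qquad\phi\in C_c^\infty({\bf U}\backslash{\bf G}),\quad W\in\cW.\]
Integrate such a section over the opposite radical $\bar{\bf U}$, and evaluate the resulting Whittaker function at $1$. We get $\int_Gm_\phi W\chi_Y$, where
\[m_\phi(g)=\delta_{\bf P}^{1/2}(g)\int_{\bar{\bf U}}\phi(g^{-1}\bar u)\,d\bar u.\]
The last $n$ rows of $g^{-1}\bar u$ are $({}^t\bar gy,{}^t\bar g)$, where $y$ is the lower left block of $\bar u$. So this integral converges, and the entries of $g$ are bounded on the support of $m_\phi$. Also, $m_\phi$ is right invariant under an open subgroup. Hence the functions
\[f_\phi(g)=\int_Nm_\phi(ug)\psi(u)\,du\]
form a submodule $\cN\subset\widehat\Gamma$, which does not depend on $\cW$. Evaluations separate the elements of $\cW$. By equivariance, the matrix entries of $A(s,\cW)$ therefore span the same $R$-module as $\langle\cN,\cW\rangle_Y$.

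The same computation applies to families. Proposition \ref{entire} then gives $\cN\subset\cP$, and so $\cN\subset\cM$ by Theorem \ref{pw}. This proves the first assertion.

Suppose that the operator of the theorem vanishes at $s_0$. After a twist we may take $s_0=0$. The value at $0$ of $\langle f,W\rangle_Y/L_1(s,As(\cW))$ is then a non-zero invariant pairing of $\cM/\cN$ with $\cW$. So some constituent $\pi$ of $\cW$ has a non-zero invariant pairing with $\cM/\cN$. Assume that $\pi$ is generic. The space $(\cM\otimes\pi)_G$ is a quotient of $\cH_0(\pi)$, which has dimension one by Proposition \ref{homology}. So the latter pairing is a multiple of the value at $0$ of $\langle f,W\rangle_Y/L_1(s,As(\pi))$. Its vanishing on $\cN$ says that $A^\natural(\pi)=0$. This contradicts Proposition \ref{nonzero}.

For the last assertion, take $S=\nu^{1/2}\times\nu^{-1/2}$ and $s=0$, and normalise the maps of \eqref{factor}. The middle one is induced from an endomorphism of the irreducible representation $\nu^{1/2}\times\nu^{1/2}$, so it is a scalar. The product of the outer ones is induced from $A^\natural(\nu^{1/2})A^\natural(\nu^{-1/2})$, which is zero by (S2). Thus $A^\natural(S)=0$.
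\end{proof}

\subsection{A Whittaker space of $GL(4)$}\label{section:ex}
Let $S=\nu\times\nu\times1\times1$. Its Langlands quotient is $\pi=S/S'=\nu^{1/2}(1_{G_2}\times1_{G_2})$. The Whittaker space $S'$ has a unique Whittaker functional. There are three lists of segments with the support of $S$, namely
\[([1],[1],[0],[0]),\qquad([1],[0,1],[0]),\qquad([0,1],[0,1]),\]
where $\rho$ is the trivial character and $[a]=[a,a]$. By \eqref{asai} and \eqref{pair}, their Asai factors have poles of orders $3$, $1$ and $0$ at $s=0$.

The representation $1_{G_2}\times1_{G_2}$ has an invariant form $l$, given by integration over the closed $H$-orbit. The form $v\otimes\Phi\mapsto l(v)\int_{F^n}\Phi$ shows that $\cH_0(\pi)\ne0$. The constituents of $\pi$ and $\pi^{(1)}$ have non-unitary central characters, $\pi^{(2)}=1\times1$, and the higher derivatives vanish. By (a) in the proof of Proposition \ref{homology}, the localisation of $\cH_0(\pi_R)$ at $s=0$ is therefore killed by $1-q_F^{-2s}$. It follows from \eqref{quotient} that
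\[L_1(s,As(S'))=L_2(s,As(S'))\]
has a pole of order exactly $2$ at $s=0$. So it is not the Asai $L$-function of any of the three parameters.

\end{document}
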